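\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{open}[thm]{Open problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}

\begin{document}

\title[Symmetry breaking on Riemannian models]{Symmetry breaking from dimension seven on Riemannian models with decreasing scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study positive solutions of $-\Delta_g u=f(u)$ on $n$-dimensional Riemannian models with decreasing scalar curvature, a class in which Alexandrov's soap bubble theorem holds by a result of Brendle. We prove that the Gidas--Ni--Nirenberg theorem fails in this class for every $n\ge7$, even on analytic models whose sectional curvatures are arbitrarily close to $-1$. We also find a necessary and sufficient condition on the metric for a peak to sit at a given distance from the pole. The condition contains the factor $n-6$ and is never satisfied when $n\le6$.
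\end{abstract}

\maketitle

\section{Introduction}

In this paper $(M,g)$ is a Riemannian model of dimension $n\ge3$. Thus $M$ has a pole $o$ and, in polar coordinates centered at $o$,
\begin{equation}\label{metric}
g=dr^2+\psi(r)^2\,d\Theta^2,\qquad r>0,\ \Theta\in\mathbb S^{n-1},
\end{equation}
where
\begin{itemize}
\item[$(H)$] $\psi$ is a smooth odd function on $\R$ with $\psi'(0)=1$ and $\psi>0$ in $(0,\infty)$.
\end{itemize}
Let $B_R$ be the geodesic ball of radius $R\in(0,\infty]$ centered at $o$, so that $B_\infty=M$. We ask whether the solutions of
\begin{equation}\label{equa}
-\Delta_g u=f(u)\ \text{ in }B_R,\qquad u>0,\qquad u\in H^1_0(B_R)
\end{equation}
inherit the rotational symmetry of $M$.

In a Euclidean ball, classical solutions are radial for every locally Lipschitz $f$. This is the theorem of Gidas, Ni and Nirenberg \cite{GNN}. The method of moving planes gives the same conclusion in balls of the hyperbolic space and of the hemisphere \cite{KP}, and it applies to decaying solutions on the whole hyperbolic space \cite{ADG,MS}. It relies on a large family of isometric reflections, which a model of nonconstant curvature does not possess. Berchio, Ferrero and Vallarino \cite{BFV} proved that least energy solutions on general models are axially symmetric. They asked whether radial symmetry about some point persists beyond constant curvature, at least for ground states \cite[Open problem 3.5]{BFV}. For the symmetry of stable solutions see \cite{BP}.

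Some hypothesis on the curvature is unavoidable. As $\eps\to0$, solutions of $-\eps^2\Delta_gu+u=u^p$ concentrate at stable critical points of the scalar curvature $K$, see \cite{ByP,MP,DMP}. Hence a strict local extremum of $K=K(r)$ away from the pole breaks the symmetry. This points to the assumption
\begin{itemize}
\item[$(S)$] $\psi'>0$ and $K'\le0$ in $(0,\infty)$.
\end{itemize}
There are good reasons to expect $(S)$ to be sufficient. In space forms the Gidas--Ni--Nirenberg theorem and Alexandrov's theorem are proved by the same argument, and Brendle \cite{Brendle} showed that Alexandrov's theorem holds under $(S)$. Precisely, if $(S)$ holds and $K(r)<K(0)$ for all $r>0$, then every closed connected embedded hypersurface of constant mean curvature is a sphere centered at $o$; see \cite{BX,JS} for recent weighted versions. Moreover, $(S)$ does force radial symmetry for a range of power nonlinearities (Proposition \ref{power} below).

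We prove that this expectation is wrong. For every $n\ge7$ there are models satisfying $(S)$, even with $K'<0$ in $(0,\infty)$, on which \eqref{equa} has solutions that are neither radial about any point nor axially symmetric (Theorem \ref{main} and Corollary \ref{example}). Thus on manifolds Alexandrov's theorem may hold while the Gidas--Ni--Nirenberg theorem fails. We also determine exactly when the underlying mechanism operates. Suppose that $K$ is strictly decreasing. Then a nondegenerate peak can sit at distance $t_0>0$ from the pole, for some nonlinearity, if and only if
\begin{equation}\label{crit}
K'(t_0)=0\qquad\text{and}\qquad |K'''(t_0)|<\gamma_n\,\frac{\psi'(t_0)}{\psi(t_0)}\,D(t_0)^2
\end{equation}
(Theorem \ref{converse}). Here $D$ is the difference between the tangential and the radial sectional curvature, and
\begin{equation}\label{gamman}
\gamma_n:=\frac{4(n-1)(n-2)(n-6)}{n+10}\,.
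\end{equation}
In particular this never happens for $n\le6$. We do not prove the full Gidas--Ni--Nirenberg theorem in those dimensions (see Open problem \ref{op}), and we do not claim that our solutions have least energy.

The proofs use a Lyapunov--Schmidt reduction, a technique which goes back to \cite{FW} for peak solutions and was applied on manifolds in \cite{MP,DMP}. Where $K'$ vanishes, the position of a peak is decided by the fourth order term of the energy. Expansions of this order were used for small spheres of constant mean curvature in \cite{PX}. The new point here is to regard the coefficient of the traceless Ricci tensor in that term as a functional of the profile of the peak, and to maximize it over all nonlinearities (Proposition \ref{gamma}). The maximizing profiles approach $|y|^{-(n+2)/2}$, which is the fundamental solution of the Laplacian precisely when $n=6$.

Section \ref{setting} collects notation and curvature formulas, and Section \ref{results} contains the statements. Section \ref{s:gamma} solves the extremal problem for the profile. The two theorems are proved in Section \ref{s:main}, and the remaining results in Sections \ref{s:example} and \ref{s:power}.

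\section{Notation and geometric setting}\label{setting}

\subsection{Notation}
\begin{itemize}
\item[-] $d$ is the geodesic distance and $r(x)=d(x,o)$.
\item[-] $\Rm$, $\Ric$ and $K$ are the curvature tensor, the Ricci tensor and the scalar curvature, and $E=\Ric-\frac Kn g$.
\item[-] Points of $\R^n$ are written $y=s\theta$ with $s=|y|$, and $\omega_n$ is the area of $\mathbb S^{n-1}$.
\item[-] Radial functions, on $M$ or on $\R^n$, are identified with functions of one variable, and a prime denotes the derivative in that variable.
\item[-] $\Delta$ is the Euclidean Laplacian, and $F(\tau)=\int_0^\tau f$.
\end{itemize}

\subsection{Geometric setting}
The sectional curvature of \eqref{metric} equals $-\psi''/\psi$ on planes containing $\partial_r$, and $(1-\psi'^2)/\psi^2$ on planes orthogonal to $\partial_r$. Therefore
\begin{equation}\label{KD}
K=-2(n-1)\frac{\psi''}{\psi}-(n-1)(n-2)\frac{\psi'^2-1}{\psi^2},\qquad D=\frac{\psi''}{\psi}-\frac{\psi'^2-1}{\psi^2}.
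\end{equation}
The tangential and radial eigenvalues of $\Ric$ differ by $(n-2)D$, and the Weyl tensor vanishes. Hence
\begin{equation}\label{norms}
|E|^2=\frac{(n-1)(n-2)^2}{n}D^2,\qquad |\Rm|^2=\frac4{n-2}|E|^2+\frac{2K^2}{n(n-1)}.
\end{equation}
Differentiating \eqref{KD} we get
\begin{equation}\label{bianchi}
(\psi^nD)'=-\frac{\psi^nK'}{2(n-1)}.
\end{equation}
So, under $(S)$, we have $D\ge0$, and $D(t)>0$ if and only if $K(t)<K(0)$. If $(S)$ holds and $K'(t_0)=0$ at some $t_0>0$, then $t_0$ is a maximum point of $K'$. Consequently $K''(t_0)=0$, $K'''(t_0)\le0$, and
\begin{equation}\label{flat}
(\Delta_gK)'(t_0)=-|K'''(t_0)|,\qquad D'(t_0)=-n\frac{\psi'(t_0)}{\psi(t_0)}D(t_0).
\end{equation}

Finally, let $\vartheta$ be the density of the Riemannian measure in normal coordinates at a point $\xi$. Then $\vartheta(x)=1-\frac16\Ric(x,x)+O(|x|^3)$. By \cite{GV}, the mean value of $\vartheta$ over the sphere $|x|=\varrho$ is
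\begin{equation}\label{gray}
1-\frac{K}{6n}\varrho^2+\frac{-3|\Rm|^2+8|\Ric|^2+5K^2-18\Delta_gK}{360\,n(n+2)}\varrho^4+O(\varrho^6),
\end{equation}
all curvatures being evaluated at $\xi$.

\section{Main results}\label{results}

\subsection{Existence of nonradial solutions}

For $\eps>0$ we consider the problem
\begin{equation}\label{Peps}
-\eps^2\Delta_g u=f(u)\ \text{ in }B_R,\qquad u>0,\qquad u\in H^1_0(B_R),
\end{equation}
which is \eqref{equa} with nonlinearity $\eps^{-2}f$.

\begin{defn}
A pair $(f,U)$ is \emph{admissible} if
\begin{itemize}
\item[$(f1)$] $f\in C^\infty(\R)$, each derivative of $f$ of order at least one is bounded, $f(0)=0$, $f'(0)=-1$, and $f>0$ in $(-\infty,0)$;
\item[$(f2)$] $U$ is a smooth positive radial solution of $-\Delta U=f(U)$ in $\R^n$, with $U'<0$ in $(0,\infty)$ and $U(s)\to0$ as $s\to\infty$;
\item[$(f3)$] the kernel of $\cL:=-\Delta-f'(U)$ in $H^1(\R^n)$ is spanned by $\partial_1U,\dots,\partial_nU$.
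\end{itemize}
\end{defn}

The solutions considered below are positive and uniformly close to a sum of well separated copies of $U$. Hence the requirements in $(f1)$ on negative and on large values are only a normalization.

\begin{thm}\label{main}
Let $n\ge7$ and let $\psi$ satisfy $(H)$ and $(S)$. Let $0<t_0<R\le\infty$ and suppose that \eqref{crit} holds. Then there are an admissible pair $(f,U)$ and $t_1\in(0,t_0)$ with the following property. For every integer $k\ge1$ and every sufficiently small $\eps>0$, problem \eqref{Peps} has a smooth solution $u_\eps$ such that
\begin{equation}\label{peaks}
\sup_{B_R}\Big|u_\eps-\sum_{i=1}^kU\Big(\frac{d(\cdot,\xi_i)}{\eps}\Big)\Big|\le C\eps^2 .
\end{equation}
Here $C$ is independent of $\eps$, and $\xi_1,\dots,\xi_k$ are equally spaced on a great circle of $\partial B_{t_\eps}$, with $t_\eps\in[t_1,t_0]$.

If $K$ is strictly decreasing, then $t_\eps\to t_0$ as $\eps\to0$. If $K'''(t_0)=0$, then $(f,U)$ can be chosen to depend only on $n$.
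\end{thm}

\begin{rem}
Suppose that $(S)$ holds and that $K$ is constant, and smaller than $K(0)$, on an open interval. By \eqref{bianchi}, on that interval $\psi'^2=1-\frac{K}{n(n-1)}\psi^2-m\psi^{2-n}$ for some $m>0$. Condition \eqref{crit} holds at each of its points if $n\ge7$. So the theorem applies to every model satisfying $(S)$ that contains a piece of a Schwarzschild, de Sitter--Schwarzschild or anti-de Sitter--Schwarzschild metric of positive mass.
\end{rem}

The vanishing of $K'$ is needed only in the limit $\eps\to0$. For a fixed equation, symmetry breaks also when $K'$ is strictly negative.

\begin{cor}\label{example}
Let $n\ge7$ and $\eta>0$. There are a real analytic model $(M,g)$ and a smooth, globally Lipschitz function $f$ such that:
\begin{itemize}
\item[(i)] all sectional curvatures lie in $[-1-\eta,-1]$, and $\psi'>0$, $K'<0$ in $(0,\infty)$;
\item[(ii)] the equation $-\Delta_gu=f(u)$ has a bounded positive solution $u\in H^1(M)$ which is not radial about any point of $M$, and not axially symmetric about any geodesic through $o$;
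\item[(iii)] for every sufficiently large finite $R$, problem \eqref{equa} has a solution which is not axially symmetric about any geodesic through $o$.
\end{itemize}
\end{cor}

On these manifolds, by \cite{Brendle}, the only closed connected embedded hypersurfaces of constant mean curvature are the spheres $\partial B_r$.

\subsection{Sharpness and the role of the dimension}

We say that \emph{a peak can sit at distance $t_0\in(0,R)$} if there are an admissible pair $(f,U)$, numbers $\eps_j\to0$, solutions $u_j$ of \eqref{Peps} with $\eps=\eps_j$, and points $\xi_j$, such that
\begin{equation}\label{single}
r(\xi_j)\to t_0,\qquad \sup_{B_R}\big|u_j-U\big(d(\cdot,\xi_j)/\eps_j\big)\big|\to0 .
\end{equation}
No symmetry of $u_j$ is assumed.

\begin{thm}\label{converse}
Let $n\ge3$, let $\psi$ satisfy $(H)$ and $(S)$, and let $0<t_0<R\le\infty$.
\begin{itemize}
\item[(i)] If $K(t_0)<K(0)$ and a peak can sit at distance $t_0$, then \eqref{crit} holds. In particular $n\ge7$.
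\item[(ii)] If $K$ is strictly decreasing, a peak can sit at distance $t_0$ if and only if \eqref{crit} holds.
\end{itemize}
\end{thm}

The constant $\gamma_n$ comes from an extremal problem. For an admissible pair, let $V$ be the even solution in $H^1(\R^n)$ of
\[
\cL V=h,\qquad h(y):=-y_1y_2\,\frac{U'(|y|)}{|y|},
\]
which exists and is unique by $(f3)$. Set
\[
m_j:=\int_0^\infty U'(s)^2s^{n-1+j}\,ds,\qquad \mu:=\frac{n(n+2)}{\omega_n}\int_{\R^n}Vh\,dy,
\]
\begin{equation}\label{gammaU}
\gamma(U):=\frac{8(n-1)(n-2)^2(n+4)}{9}\left(\frac{2n-7}{2(n-2)(n+4)}-\frac{\mu}{m_4}\right).
\end{equation}
We shall see that the energy of a peak contains a positive multiple of $\eps^4\gamma(U)D^2$. By \eqref{flat}, $D^2$ decreases where $K$ is stationary. So this term attracts the peak to the pole if $\gamma(U)<0$, and repels it if $\gamma(U)>0$.

\begin{prop}\label{gamma}
Let $n\ge3$. Every admissible pair satisfies $\gamma(U)<\gamma_n$, and the supremum of $\gamma(U)$ over all admissible pairs is $\gamma_n$.
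\end{prop}

For comparison, we record a positive result for power nonlinearities. It follows from a conformal change of metric and the classical moving plane theorem.

\begin{prop}\label{power}
Let $n\ge3$, $R<\infty$, and let $\psi$ satisfy $(H)$ and $(S)$. Suppose that $1<p\le\frac{n+2}{n-2}$ and $\lambda\ge-\frac{n-2}{4(n-1)}K(R)$. Then every solution $u\in C^2(\overline B_R)$ of \eqref{equa} with $f(u)=\lambda u+u^p$ is radial.
\end{prop}

\begin{open}\label{op}
Let $3\le n\le6$ and $R<\infty$, and assume $(S)$. Is every classical solution of \eqref{equa} radial, for every locally Lipschitz $f$? Theorem \ref{converse} only excludes counterexamples consisting of a single nondegenerate interior peak.
\end{open}

\section{Proof of Proposition \ref{gamma}}\label{s:gamma}

We begin with some consequences of $(f1)$ and $(f2)$. Since $f'(0)=-1$, the function $U$ and all its derivatives decay exponentially. So $1+f'(U)$ belongs to the Schwartz class, and $\cL$ is a compact perturbation of $-\Delta+1$. If $\zeta\in H^1(\R^n)$ and $\cL\zeta$ is a Schwartz function, then $\zeta$ is a Schwartz function too, because $\zeta=(-\Delta+1)^{-1}\big(\cL\zeta+(1+f'(U))\zeta\big)$.

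Since $U$ is not constant, $f(U(0))\ne0$, and hence $U''(0)<0$. Moreover
\begin{equation}\label{ode}
\Big(\frac12U'^2+F(U)\Big)'=-\frac{n-1}{s}U'^2 ,
\end{equation}
so that $\frac12U'^2+F(U)\ge0$. This gives $U\le C|U'|$ for large $s$. By the equation, $U''/U'$ is then bounded on $[1,\infty)$. These facts justify all the integrations by parts in this section.

Put $\sigma(s):=U'(s)^2s^{n-1}$. Since $\cL\partial_iU=0$, for any spherical harmonic $Y_\ell$ of degree $\ell$ and any function $z=z(s)$ we have
\begin{equation}\label{modes}
\cL(U'z\,Y_\ell)=U'Y_\ell\left(-\frac{(\sigma z')'}{\sigma}+\frac{(\ell-1)(\ell+n-1)}{s^2}\,z\right).
\end{equation}

\begin{lem}\label{l:mu}
For every admissible pair,
\[
0<\mu-\frac{m_4}{n+10}\le\frac{9}{(n+1)(n+10)^2}\int_0^\infty\sigma s^4\Big(5+\frac{s\sigma'}{\sigma}\Big)^2ds .
\]
\end{lem}

\begin{proof}
The operator $\cL$ commutes with rotations, so $V=-U'(s)w(s)\theta_1\theta_2$ for a function $w$ which is smooth on $[0,\infty)$ and vanishes at $0$. The mean value of $(\theta_1\theta_2)^2$ on the unit sphere is $\frac1{n(n+2)}$. Hence, by \eqref{modes},
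\begin{equation}\label{w}
\cT w:=-(\sigma w')'+\frac{n+1}{s^2}\sigma w=\sigma s,\qquad \mu=\int_0^\infty\sigma s\,w\,ds .
\end{equation}
Let $\cQ(z):=\int_0^\infty\sigma\big(z'^2+\frac{n+1}{s^2}z^2\big)ds$ be the quadratic form of $\cT$, and let $w_0:=s^3/(n+10)$. Then
\[
\cQ(w_0)=\int_0^\infty\sigma s\,w_0\,ds=\frac{m_4}{n+10},\qquad
\cT w_0=\sigma s-\frac{3s}{n+10}(5\sigma+s\sigma').
\]
For $z:=w-w_0$ it follows that
\[
\cQ(z)=\mu-\frac{m_4}{n+10},\qquad \cT z=\frac{3s}{n+10}(5\sigma+s\sigma').
\]
Since $\sigma$ is not a multiple of $s^{-5}$, the function $z$ is not identically zero. Thus $\cQ(z)>0$. Finally, the Cauchy--Schwarz inequality gives
\[
\cQ(z)=\int_0^\infty z\,\cT z\,ds\le\frac3{n+10}\Big(\frac{\cQ(z)}{n+1}\Big)^{1/2}\Big(\int_0^\infty\sigma s^4\Big(5+\frac{s\sigma'}\sigma\Big)^2ds\Big)^{1/2},
\]
which is the upper bound.
\end{proof}

\begin{lem}\label{l:profiles}
There is a sequence of admissible pairs along which
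\begin{equation}\label{ratio}
\frac1{m_4}\int_0^\infty\sigma s^4\Big(5+\frac{s\sigma'}{\sigma}\Big)^2ds\to0 .
\end{equation}
\end{lem}

\begin{proof}
We choose $U$ first and let it determine $f$. Put $\alpha=(n+2)/2$. Fix two smooth positive functions $U_0,U_\infty$ on $(0,\infty)$, with negative derivative, such that:
\begin{itemize}
\item[-] $U_0(s)+s^2$ is constant on $(0,\frac12]$, and $U_0(s)=s^{-\alpha}$ for $s\ge1$;
\item[-] $U_\infty(s)=s^{-\alpha}$ for $s\le1$, while for $s\ge2$ the function $U_\infty$ is a radial solution of $\Delta U_\infty=U_\infty$ which vanishes at infinity.
\end{itemize}
For $\lambda\in(0,1)$ define
\[
U(s):=\lambda^{-\alpha}U_0(s/\lambda)\quad\text{if }s\le1,\qquad U(s):=U_\infty(s)\quad\text{if }s\ge\lambda .
\]
Both expressions equal $s^{-\alpha}$ on $[\lambda,1]$. The identity $f(U)=-\Delta U$ defines a smooth function $f$ on $(0,U(0)]$. It satisfies $f(\tau)=-\tau$ near $0$ and is constant near $U(0)$. We extend it by $-\tau$ to the left and by a constant to the right. Then $(f1)$ and $(f2)$ hold.

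On $[\lambda,1]$ we have $\sigma=\alpha^2s^{-5}$. Hence $m_4\ge\alpha^2\log(1/\lambda)$, and the integrand in \eqref{ratio} vanishes on $[\lambda,1]$. Its integrals over $(0,\lambda)$ and $(1,\infty)$ are finite and, by scaling, independent of $\lambda$. So \eqref{ratio} holds as $\lambda\to0$.

It remains to obtain $(f3)$, for fixed $\lambda$, by an arbitrarily small perturbation of $U$. Let $U'zY_\ell$ belong to the kernel of $\cL$. If $\ell\ge1$, we multiply the right-hand side of \eqref{modes} by $U'z\,s^{n-1}$ and integrate in $s$. We find that $z$ is constant for $\ell=1$ and zero for $\ell\ge2$. This argument applies to any pair satisfying $(f1)$ and $(f2)$, so only radial elements of the kernel have to be excluded.

Suppose that $\zeta\not\equiv0$ is such an element. Since $f'(U)=0$ for $s\le\lambda/2$, the function $\zeta$ is a nonzero constant there. Hence $z:=\zeta/U'$ equals $c/s$ on $(0,\lambda/2]$, with $c\ne0$. Take $\chi\in C_c^\infty(\lambda/4,\lambda/2)$ with $\chi\ge0$ and $\chi\not\equiv0$. For small $\tau>0$ define $U_\tau$ by
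\[
U_\tau'=U'\sqrt{1+\tau\chi},\qquad U_\tau=U\ \text{ for }s\ge\lambda/2 .
\]
As before, $U_\tau$ determines a function $f_\tau$ such that $(f1)$ and $(f2)$ hold, and its weight is $\sigma_\tau=\sigma(1+\tau\chi)$.

Assume that the linearized operator at $U_\tau$ has a nontrivial radial element $U_\tau'z_\tau$ in its kernel. The decaying solution of the radial equation is unique up to a factor, so we may suppose that $z_\tau=z$ for $s\ge\lambda/2$. Also, $z_\tau$ is a multiple of $1/s$ on $(0,\lambda/4]$. By \eqref{modes} with $\ell=0$,
\[
(\sigma_\tau z_\tau'z-\sigma z'z_\tau)'=\tau\sigma\chi\Big(z_\tau'z'-\frac{n-1}{s^2}z_\tau z\Big).
\]
The function differentiated on the left vanishes at $\lambda/4$ and at $\lambda/2$. Therefore
\[
\int_{\lambda/4}^{\lambda/2}\sigma\chi\Big(z_\tau'z'-\frac{n-1}{s^2}z_\tau z\Big)ds=0 .
\]
If this happened along a sequence $\tau\to0$, continuous dependence for ordinary differential equations would give $z_\tau\to z$ in $C^1([\lambda/4,\lambda/2])$. We would obtain $(2-n)c^2\int\sigma\chi s^{-4}ds=0$, which is false. So $(f_\tau,U_\tau)$ is admissible for all small $\tau>0$. The quotient in \eqref{ratio} is continuous in $\tau$, and the lemma follows.
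\end{proof}

\medskip\noindent\textbf{Proof of Proposition \ref{gamma}.}
We have
\[
\frac{2n-7}{2(n-2)(n+4)}-\frac1{n+10}=\frac{9(n-6)}{2(n-2)(n+4)(n+10)} .
\]
Hence \eqref{gammaU} and \eqref{gamman} give
\[
\gamma(U)=\gamma_n-\frac{8(n-1)(n-2)^2(n+4)}{9}\Big(\frac\mu{m_4}-\frac1{n+10}\Big),
\]
and the statement follows from Lemmas \ref{l:mu} and \ref{l:profiles}. \hfill$\Box$

\begin{rem}
The constants in \eqref{gammaU} can be tested on $U=(1+s^2)^{-(n-2)/2}$. This function is not admissible, but the integrals converge for $n\ge7$. The solution of \eqref{w} is $w=\frac{s^3+3s}{4(n-2)}$, and $m_2/m_4=\frac{n-6}{n+4}$. Thus $\mu/m_4=\frac{2n-7}{2(n-2)(n+4)}$ and $\gamma(U)=0$, in agreement with the conformal invariance of the Yamabe equation.
\end{rem}

\section{Proof of Theorems \ref{main} and \ref{converse}}\label{s:main}

Fix an admissible pair $(f,U)$, an integer $k\ge1$ and a compact interval $I\subset(0,R)$. Assumption $(S)$ is not used in the three lemmas below. Their constants depend only on $n,f,U,k,I$, on a positive lower bound for $R-\max I$, and on bounds for $1/\psi$ and for finitely many derivatives of $\psi$ in a neighborhood of $I$.

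We work with the metric $\eps^{-2}g$. Its Laplacian is denoted by $\Delta_\eps$, and gradients, integrals, the norms $\|\cdot\|_2$ and $\|\cdot\|_{H^1}$, and the $L^2$ product $(\cdot,\cdot)$ all refer to it. We set
\[
\|h\|_*:=\|h\|_2+\|h\|_\infty,\qquad S(u):=-\Delta_\eps u-f(u),\qquad J(u):=\int_{B_R}\Big(\frac12|\nabla u|^2-F(u)\Big).
\]

Let $G$ be the group generated by the rotation of angle $2\pi/k$ in the first two coordinates of $\Theta$. Let $\xi(t)$ be the point with polar coordinates $(t,e_1)$. Choose $\delta>0$ so small that, for $t\in I$, the $k$ balls of $g$-radius $3\delta$ centered at the points of $G\xi(t)$ are disjoint normal neighborhoods contained in $B_R$. Let $\beta$ be a smooth function equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$.

For $\xi$ with $r(\xi)\in I$, let $V_\xi$ be the even Schwartz function on $T_\xi M\simeq\R^n$ solving
\begin{equation}\label{corrector}
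\cL V_\xi=-\frac13\Ric_\xi(y,y)\frac{U'(|y|)}{|y|}.
\end{equation}
It depends linearly on $\Ric_\xi$. For $e\in T_\xi M$ and $|y|<3\delta/\eps$ put
\[
W_\xi(\exp_\xi\eps y):=\beta(\eps|y|)\big(U(y)+\eps^2V_\xi(y)\big),\qquad
Z_{\xi,e}(\exp_\xi\eps y):=\beta(\eps|y|)\,\partial_eU(y),
\]
and extend both functions by zero. For $t\in I$ define
\[
W_t:=\sum_{\rho\in G}W_{\xi(t)}\circ\rho,\qquad
\cZ_t:=\Big\{\sum_{\rho\in G}Z_{\xi(t),e}\circ\rho:\ e\in T_{\xi(t)}M\Big\}.
\]
Let $Z_t$ be the element of $\cZ_t$ corresponding to $e=\partial_r$, and put
\[
Y_t:=\eps\,\partial_tW_t,\qquad L_t:=-\Delta_\eps-f'(W_t).
\]

\begin{lem}\label{l:ansatz}
As $\eps\to0$, uniformly for $t\in I$,
\begin{equation}\label{errors}
\|S(W_t)\|_*+\|L_tY_t\|_*=O(\eps^3),\qquad \|Y_t+Z_t\|_*=O(\eps),
\end{equation}
\begin{equation}\label{energy}
\frac{d}{dt}J(W_t)=k\omega_n\big(-A_1\eps^2K'(t)+\eps^4\Lambda'(t)\big)+O(\eps^5),
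\end{equation}
where
\begin{equation}\label{Lambda}
\Lambda:=A_0K^2-A_2\Delta_gK+\frac{A_2\,\gamma(U)}{2n}D^2 .
\end{equation}
Here $A_0$ is a constant depending only on $n$ and $(f,U)$, and
\[
A_1=\frac{m_2}{2n(n+2)},\qquad A_2=\frac{m_4}{4n(n+2)(n+4)} .
\]
\end{lem}

\begin{proof}
The $k$ summands of $W_t$ have disjoint supports, so it suffices to treat one of them. We use normal coordinates $x=\eps y$ at $\xi(t)$, relative to an orthonormal frame which is parallel along $\xi$ and whose first vector is $\partial_r$. The coefficients of the metric are smooth in $(t,x)$ and equal $\delta_{ij}+O(|x|^2)$.

Write $\cO$ for any function of $(t,y)$ which, together with its first derivatives, is bounded by $C_N(1+|y|)^{-N}$ for every $N$, uniformly in $\eps$. The cut-off $\beta$ only produces errors of the form $\eps^N\cO$, with $N$ arbitrary, so we omit it. We abbreviate $V_{\xi(t)}$ to $V$. By the Gauss lemma,
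\[
\Delta_\eps U=\Delta U+\frac{U'}{|y|}\,y\cdot\nabla_y\log\vartheta(\eps y)=\Delta U-\frac{\eps^2}3\Ric(y,y)\frac{U'}{|y|}+\eps^3\cO .
\]
Moreover $\Delta_\eps V=\Delta V+\eps^2\cO$. From \eqref{corrector} we deduce
\begin{equation}\label{SU}
S(U)=-\eps^2\cL V+\eps^3\cO,\qquad S(U+\eps^2V)=\eps^3\cO .
\end{equation}
The coordinate $y$ of a fixed point of $M$ depends on $t$, and $\eps\,\partial_ty=-e_1+O(\eps|y|)$. Since $L_tY_t=\eps\,\partial_t\big(S(W_t)\big)$, the chain rule gives \eqref{errors}.

We now compute the energy as an integral in $y$. Then $t$ appears only in the coefficients of the metric and in $V$, so all the remainders below are estimated in $C^1(I)$. Taylor's formula and \eqref{SU} yield
\begin{equation}\label{taylor}
J(U+\eps^2V)=J(U)-\frac{\eps^4}2\int_{\R^n}V\cL V\,dy+O(\eps^5).
\end{equation}
Multiplying \eqref{ode} by $s^{n+j}$ and integrating, we get
\[
\int_0^\infty\Big(\frac12U'^2-F(U)\Big)s^{n-1+j}ds=\frac{j+1}{n+j}\,m_j .
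\]
By \eqref{norms}, the quantity $-3|\Rm|^2+8|\Ric|^2+5K^2$ equals $\frac{4(2n-7)}{n-2}|E|^2$ plus a constant multiple of $K^2$. Therefore \eqref{gray} gives, for some constant $A_0'$,
\begin{align*}
\frac{J(U)}{\omega_n}={}&\frac{m_0}n-A_1\eps^2K+\eps^4\big(A_0'K^2-A_2\Delta_gK\big)\\
&+\eps^4\,\frac{(2n-7)\,m_4}{18n(n+2)(n-2)(n+4)}|E|^2+O(\eps^5).
\end{align*}
Next we split $\Ric=\frac Kng+E$ in \eqref{corrector}. By \eqref{modes} and \eqref{w},
\[
V=K\,V_0(s)-\frac13U'(s)w(s)E(\theta,\theta),
\]
where $V_0$ is a radial function independent of $t$. The mean values of $E(\theta,\theta)$ and $E(\theta,\theta)^2$ on the unit sphere are $0$ and $\frac{2|E|^2}{n(n+2)}$. Hence, for some constant $A_0''$,
\[
-\frac1{2\omega_n}\int_{\R^n}V\cL V\,dy=A_0''K^2-\frac{\mu}{9n(n+2)}|E|^2 .
\]
Altogether, the coefficient of $\omega_n\eps^4|E|^2$ in \eqref{taylor} is
\[
\frac{m_4}{9n(n+2)}\Big(\frac{2n-7}{2(n-2)(n+4)}-\frac\mu{m_4}\Big)=\frac{A_2\,\gamma(U)}{2(n-1)(n-2)^2}.
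\]
In view of \eqref{norms}, this proves \eqref{energy}.
\end{proof}

Let $X_t$ be the space of $G$-invariant functions in $H^1_0(B_R)$ which are orthogonal to $\cZ_t$ in $L^2$.

\begin{lem}\label{l:linear}
Let $\eps$ be small and $t\in I$. For every $G$-invariant $h\in L^2\cap L^\infty$ there is a unique $\varphi\in X_t$ such that $L_t\varphi-h\in\cZ_t$. Moreover,
\[
\|\varphi\|_{H^1}\le C\|h\|_2,\qquad \|\varphi\|_\infty\le C\|h\|_* .
\]
\end{lem}

\begin{proof}
Write $L_t=-\Delta_\eps+1-q$, where $q=1+f'(W_t)$. The function $q$ has compact support and $|q|\le C|W_t|$. By the Fredholm alternative, existence and uniqueness follow from the first estimate.

Let $L_t\varphi=h+Z$ with $\varphi\in X_t$ and $Z\in\cZ_t$. Since $\cL\partial_eU=0$, we have $\|L_tZ\|_2\le C\eps\|Z\|_2$. Testing the equation with $Z$ gives
\begin{equation}\label{mult}
\|Z\|_*\le C\|Z\|_2\le C\big(\|h\|_2+\eps\|\varphi\|_2\big).
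\end{equation}
If the first estimate fails, there are sequences $\eps_j\to0$, $t_j$, $h_j$, $\varphi_j$ with $\|\varphi_j\|_{H^1}=1$ and $\|h_j\|_2\to0$. Read in the coordinates $y$ at $\xi(t_j)$, a subsequence of $\varphi_j$ converges weakly in $H^1_{\rm loc}(\R^n)$ and strongly in $L^2_{\rm loc}(\R^n)$ to some $\varphi_\infty\in H^1(\R^n)$. By \eqref{mult}, $\cL\varphi_\infty=0$. Also $\varphi_\infty$ is orthogonal to $\partial_1U,\dots,\partial_nU$, so $\varphi_\infty=0$ by $(f3)$. The $G$-invariance and the uniform decay of $q$ then imply $\int q\varphi_j^2\to0$. Testing the equation with $\varphi_j$ we reach the contradiction
\[
1=\int q\varphi_j^2+(h_j,\varphi_j)\to0 .
\]

To prove the second estimate, fix $\varrho$ such that $|q|\le\frac12$ outside the $k$ balls $\{|y|\le\varrho\}$. By interior elliptic estimates, $\varphi$ is bounded on the support of $q$, and $|\varphi|\le C\|h\|_*$ on those balls. The Dirichlet resolvent $(-\Delta_\eps+1)^{-1}$ does not increase the $L^\infty$ norm. Hence $\varphi$ is bounded, and
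\[
\|\varphi\|_\infty\le\|q\varphi+h+Z\|_\infty\le\tfrac12\|\varphi\|_\infty+C\|h\|_* .\qedhere
\]
\end{proof}

\begin{lem}\label{l:reduction}
There is $\tau_0>0$ such that, for small $\eps$ and $t\in I$, exactly one function $\varphi_t\in X_t$ satisfies
\begin{equation}\label{projected}
S(W_t+\varphi_t)\in\cZ_t,\qquad\|\varphi_t\|_\infty\le\tau_0 .
\end{equation}
Moreover $\|\varphi_t\|_*=O(\eps^3)$. There is a continuous function $\Xi_\eps$ on $I$ such that
\begin{equation}\label{Xi}
\Xi_\eps(t)=-A_1K'(t)+\eps^2\Lambda'(t)+O(\eps^3)
\end{equation}
uniformly on $I$, and $W_t+\varphi_t$ solves \eqref{Peps} if and only if $\Xi_\eps(t)=0$.
\end{lem}

\begin{proof}
We have $S(W_t+\varphi)=S(W_t)+L_t\varphi-N(\varphi)$, where
\[
N(\varphi):=f(W_t+\varphi)-f(W_t)-f'(W_t)\varphi .
\]
By $(f1)$, $N(0)=0$ and $|N(\varphi)-N(\tilde\varphi)|\le C(|\varphi|+|\tilde\varphi|)|\varphi-\tilde\varphi|$. Lemma \ref{l:linear}, \eqref{errors} and the contraction principle in a ball $\{\|\varphi\|_*\le C\eps^3\}$ provide a solution of \eqref{projected}, with $\|\varphi_t\|_{H^1}=O(\eps^3)$ as well. If $\varphi$ and $\tilde\varphi$ both solve \eqref{projected}, Lemma \ref{l:linear} gives $\|\varphi-\tilde\varphi\|_2\le C\tau_0\|\varphi-\tilde\varphi\|_2$. So uniqueness holds once $\tau_0$ is small.

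Define
\[
\Xi_\eps(t):=\frac{\big(S(W_t+\varphi_t),Y_t\big)}{k\omega_n\eps^3}.
\]
Let $\eps$ be fixed and $t_j\to t$. Any weak limit of $\varphi_{t_j}$ in $H^1_0(B_R)$ belongs to $X_t$ and solves \eqref{projected}, so it equals $\varphi_t$. Since $Y_t$ is smooth and compactly supported, it follows that $\Xi_\eps$ is continuous. Furthermore
\[
\big(S(W_t+\varphi_t),Y_t\big)=\eps\frac d{dt}J(W_t)+(\varphi_t,L_tY_t)-(N(\varphi_t),Y_t).
\]
The last two terms are $O(\eps^6)$ by \eqref{errors}. Hence \eqref{Xi} follows from \eqref{energy}.

For $i=2,\dots,n$, the reflection of the $i$-th coordinate of $\Theta$ is an isometry which normalizes $G$ and preserves $W_t$ and $\cZ_t$. By uniqueness it preserves $\varphi_t$. Therefore $S(W_t+\varphi_t)$ is a multiple of $Z_t$. By \eqref{errors}, $(Z_t,Y_t)\ne0$ for small $\eps$. So $S(W_t+\varphi_t)=0$ if and only if $\Xi_\eps(t)=0$.

In that case $u=W_t+\varphi_t$ is smooth, bounded and nontrivial. Testing the equation with the negative part of $u$, and recalling that $f>0$ in $(-\infty,0)$, we get $u\ge0$. Then $u>0$ by the strong maximum principle.
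\end{proof}

From now on we assume $(S)$. If $K'(t_0)=0$, then \eqref{flat} and \eqref{Lambda} give
\begin{equation}\label{force}
\Lambda'(t_0)=A_2\Big(|K'''(t_0)|-\gamma(U)\frac{\psi'(t_0)}{\psi(t_0)}D(t_0)^2\Big).
\end{equation}

\medskip\noindent\textbf{Proof of Theorem \ref{main}.}
By \eqref{crit}, \eqref{force} and Proposition \ref{gamma}, there is an admissible pair for which $\Lambda'(t_0)<0$. If $K'''(t_0)=0$, any pair with $\gamma(U)>0$ will do, so the choice depends only on $n$.

Condition \eqref{crit} forces $D(t_0)\neq0$. By \eqref{bianchi} there is $t_1\in(0,t_0)$ with $K'(t_1)<0$. Take $I=[t_1,t_0]$. By \eqref{Xi}, for small $\eps$,
\begin{equation}\label{signs}
\Xi_\eps(t_1)=-A_1K'(t_1)+O(\eps^2)>0,\qquad \Xi_\eps(t_0)=\eps^2\Lambda'(t_0)+O(\eps^3)<0 .
\end{equation}
Let $t_\eps$ be the largest zero of $\Xi_\eps$ in $I$. By Lemma \ref{l:reduction}, $u_\eps=W_{t_\eps}+\varphi_{t_\eps}$ solves \eqref{Peps} and satisfies \eqref{peaks}.

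If $K$ is strictly decreasing, there are points $t<t_0$ arbitrarily close to $t_0$ with $K'(t)<0$. For each of them $\Xi_\eps(t)>0$ when $\eps$ is small, whence $t_\eps>t$. So $t_\eps\to t_0$. \hfill$\Box$

\medskip\noindent\textbf{Proof of Theorem \ref{converse}.}
(i) Let $(f,U)$, $\eps_j$, $u_j$ and $\xi_j$ be as in \eqref{single}. Take $k=1$ and an interval $I$ containing $t_0$ in its interior.

We first adjust the points $\xi_j$. Identify $T_{\xi_j}M$ with $\R^n$. For $|z|\le1$ let $\xi=\exp_{\xi_j}(\eps_jz)$, and let $e_1,\dots,e_n$ be the basis of $T_\xi M$ obtained by parallel transport from $\xi_j$. By \eqref{single}, the continuous maps
\[
z\mapsto\big((u_j-W_\xi,Z_{\xi,e_i})\big)_{i=1,\dots,n}
\]
converge uniformly to
\[
z\mapsto\int_{\R^n}\big(U(y+z)-U(y)\big)\nabla U(y)\,dy .
\]
The limit vanishes at $0$, where its differential is a positive multiple of the identity. By Brouwer's theorem the maps have zeros $z_j\to0$. We move $\xi_j$ accordingly and then rotate $u_j$. After this we may assume that $\xi_j=\xi(t_j)$ with $t_j\to t_0$, that $u_j-W_{t_j}\in X_{t_j}$, and that $\|u_j-W_{t_j}\|_\infty\to0$.

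By the uniqueness in Lemma \ref{l:reduction}, $u_j=W_{t_j}+\varphi_{t_j}$ for large $j$. Hence $\Xi_{\eps_j}(t_j)=0$, that is,
\[
A_1K'(t_j)=\eps_j^2\big(\Lambda'(t_j)+O(\eps_j)\big).
\]
Letting $j\to\infty$ we obtain $K'(t_0)=0$. Since $K'(t_j)\le0$, we also obtain $\Lambda'(t_0)\le0$. Now $D(t_0)>0$, because $K(t_0)<K(0)$. So \eqref{force} and Proposition \ref{gamma} yield
\[
|K'''(t_0)|\le\gamma(U)\frac{\psi'(t_0)}{\psi(t_0)}D(t_0)^2<\gamma_n\frac{\psi'(t_0)}{\psi(t_0)}D(t_0)^2 .
\]
This is \eqref{crit}. It implies $\gamma_n>0$, that is, $n\ge7$.

(ii) Necessity follows from (i). Conversely, \eqref{crit} implies $n\ge7$, and Theorem \ref{main} applies with $k=1$. \hfill$\Box$

\section{Proof of Corollary \ref{example}}\label{s:example}

For $\kappa>0$ and $\tau\in[0,1]$ consider the even analytic functions
\[
b(\varrho):=1+\kappa\int_0^\varrho s\big((s^2-1)^4+\tau\big)e^{-s^2}ds,\qquad \bar b(\varrho):=n\int_0^1b(\varrho s)s^{n-1}ds .
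\]
They satisfy $\varrho\,\bar b'=n(b-\bar b)$, and $1<\bar b<b\le1+C\kappa$ for $\varrho>0$. Let $\psi=\psi_\tau$ solve
\[
\psi'=\sqrt{1+\psi^2\,\bar b(\psi)},\qquad\psi(0)=0 .
\]
This function is globally defined, odd and analytic, it depends smoothly on $\tau$, and $\psi'>0$. Evaluating $b$ and $\bar b$ at $\psi$, we find
\[
\frac{\psi'^2-1}{\psi^2}=\bar b,\qquad\frac{\psi''}\psi=\bar b+\frac n2(b-\bar b),\qquad K=-n(n-1)\,b .
\]
Fix $\kappa$ so small that all sectional curvatures lie in $[-1-\eta,-1]$. Then (i) holds for every $\tau\in(0,1]$.

Let $t_0$ be defined by $\psi_0(t_0)=1$. For $\tau=0$, assumption $(S)$ holds, $D(t_0)>0$, and $K'$ has a zero of order four at $t_0$. Take an admissible pair with $\gamma(U)>0$, and let $k=3$, $t_1=t_0/2$, $I=[t_1,t_0]$. By \eqref{force}, $\Lambda'(t_0)<0$ for $\tau=0$.

The estimates of Section \ref{s:main} are uniform in $\tau\in[0,1]$ and in $R\in[t_0+1,\infty]$. Choose $\tau=\eps^3$. This changes $K'$ and $\Lambda'$ by $O(\eps^3)$ on $I$, so \eqref{signs} remains true for small $\eps$. Fixing such an $\eps$, we obtain for each $R\in[t_0+1,\infty]$ a solution $u$ of \eqref{equa}, with nonlinearity $\eps^{-2}f$, which satisfies \eqref{peaks} with $k=3$.

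The set $\{u>U(0)/2\}$ contains $\xi_1,\xi_2,\xi_3$, and it is contained in the three disjoint balls of radius $C\eps$ centered at these points. Suppose that $R=\infty$ and that $u$ is constant on the geodesic spheres centered at some point $x_0$. As $M$ is a Cartan--Hadamard manifold, these spheres are connected, and their diameter is twice their radius. Hence $d(x_0,\xi_i)\le C\eps$ for $i=1,2,3$, which is impossible if $\eps$ is small.

Similarly, for any $R$, suppose that $u$ is invariant under the rotations about a geodesic through $o$. The orbits of these rotations are connected. So $\xi_1,\xi_2,\xi_3$ all lie within distance $C\eps$ of that geodesic, which is again impossible. This proves (ii) and (iii). \hfill$\Box$

\section{Proof of Proposition \ref{power}}\label{s:power}

We use the following form of the Gidas--Ni--Nirenberg theorem, see \cite{GNN,KP,SW}. Let $a\in(-1,1)$ and equip the closed unit ball of $\R^n$ with the metric $g_a=4(1+a|x|^2)^{-2}|dx|^2$, which has constant curvature $a$. Let $\Phi\in C^1([0,1]\times[0,\infty))$ be nonincreasing in its first variable. Then every $C^2$ solution of $-\Delta_{g_a}v=\Phi(|x|,v)$ which is positive in the open ball and vanishes on its boundary is radial.

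Put $t=-\int_r^R\psi^{-1}$ and $x=e^t\Theta$. This identifies $\overline B_R$ with the closed unit ball. Choose $a\in(-1,1)$ such that $\frac{1-a}{1+a}=\psi'(R)$. Then
\[
g=\varrho^2g_a,\qquad\varrho=\tfrac12\,\psi\,e^{-t}(1+ae^{2t}),
\]
and
\[
\frac{d\log\varrho}{dt}=\psi'-\phi,\qquad\phi:=\frac{1-ae^{2t}}{1+ae^{2t}} .
\]
We have $d\phi/dt=\phi^2-1$. On the other hand, $D\ge0$ by \eqref{bianchi}, so
\[
\frac{d\psi'}{dt}=\psi\psi''=\psi'^2-1+\psi^2D\ge\psi'^2-1 .
\]
Since $\psi'=\phi$ at $t=0$, comparison gives $\psi'\le\phi$ for $t\le0$. Thus $\varrho$ is nonincreasing in $|x|$.

By the covariance of the conformal Laplacian, $v=\varrho^{(n-2)/2}u$ solves $-\Delta_{g_a}v=\Phi(|x|,v)$ with
\[
\Phi=\Big[\Big(\lambda+\frac{n-2}{4(n-1)}K\Big)\varrho^2-\frac{n(n-2)}4a\Big]v+\varrho^{\frac{n+2-p(n-2)}2}v^p .
\]
The factor $\lambda+\frac{n-2}{4(n-1)}K$ is nonnegative and nonincreasing, and the exponent of $\varrho$ in the last term is nonnegative. So $\Phi$ is nonincreasing in $|x|$. Hence $v$ is radial, and so is $u$. \hfill$\Box$

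\end{document}
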